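# Sharp asymptotics of the covariance for non-convex gradient models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For low-temperature gradient models with non-convex potential, Hilger proved that the gradient covariance equals that of a Gaussian free field up to an error $O(|x|^{-d-\nu})$, for some small $\nu>0$. We determine the optimal order of this error. It is $|x|^{-d-2}$ for $d\ge3$ and $|x|^{-4}\log|x|$ for $d=2$. We also expand the covariance through order $|x|^{-2d}$, and through order $|x|^{-3d}$ for even models. The potential need not be smooth or finite.

## 1. Results

Let $d\ge2$, let $L$ be odd, and put $\mathbb T_N=(\mathbb Z/L^N\mathbb Z)^d$. Write $\nabla_i\varphi(x)=\varphi(x+e_i)-\varphi(x)$. The gradient Gibbs measure with potential $\mathcal W$, tilt $u$ and inverse temperature $\beta$ has density proportional to $\exp(-\beta\sum_x\mathcal W(u+\nabla\varphi(x)))$ on mean-zero fields $\varphi:\mathbb T_N\to\mathbb R$.

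For a symmetric matrix $a$ put $\mathcal A_a=\sum a_{ij}\nabla_i^*\nabla_j$, and let $\chi_i(p)=e^{\mathrm ip_i}-1$. If $a>0$, the Gaussian free field with covariance $\mathcal A_a^{-1}$ has gradient covariance
$$\Gamma^a_{ij}(x)=\int_{[-\pi,\pi]^d}\frac{\chi_i(p)\overline{\chi_j(p)}}{\hat{\mathcal A}_a(p)}\,e^{\mathrm ip\cdot x}\frac{dp}{(2\pi)^d}.$$

### Previous results

Hilger [Hi, Theorem 2.1] considers $\mathcal W(z)=\sum_iW(z_i)$, where $W\in C^5$ has a non-degenerate minimum at $0$, a quadratic lower bound and controlled derivatives. For large $\beta$ and small $u$ she proves
$$\beta\lim_{N\to\infty}\operatorname{Cov}(\nabla_i\varphi(x),\nabla_j\varphi(0))=\Gamma^a_{ij}(x)+O(|x|^{-d-\nu})\quad\text{for some }\nu>0.\tag{1.1}$$
Her proof builds on [AKM, ABKM]. To my knowledge, (1.1) is the most precise pointwise result for these models. The related results are as follows.

- Adams and Koller [AK] identify the matrix in the scaling limit with the Hessian of the surface tension.
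- The upper bound $O(|x|^{-d})$ holds for uniformly convex potentials [DD] and for some non-convex ones at high temperature [CD]. Buchholz, Cotar and Schweiger [BCS] prove it at all temperatures and zero tilt for a large class of even non-convex potentials.
- For weak perturbations of the free field and for uniformly convex models, leading asymptotics and convergence rates are studied in [GK, DH, CF].
- Higher-order expansions are known for a different object, the averaged Green function of a random elliptic operator [Bo, KL, DLP].

### New results

Fix a positive definite matrix $Q$ and $\zeta\in(0,1)$. Let $f:\mathbb R^d\to[0,\infty)$ be a Borel function with
$$|f(z)-1|\le\varepsilon\,e^{\frac12(1-\zeta)z\cdot Qz}.\tag{1.2}$$
Let $\langle\cdot\rangle_N$ be the expectation for the density proportional to $\prod_xe^{-\frac12\nabla\varphi(x)\cdot Q\nabla\varphi(x)}f(\nabla\varphi(x))$. Translation invariance gives $\langle\nabla\varphi\rangle_N=0$. Put $m=2d$ if $f$ is even, and $m=d$ otherwise. Homogeneous functions are always understood to be smooth on $\mathbb R^d\setminus\{0\}$.

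**Theorem 1.** For every odd $L\ge L_0(d,Q,\zeta)$ there is $\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$. The limit $G_{ij}(x)=\lim_N\langle\nabla_i\varphi(x)\nabla_j\varphi(0)\rangle_N$ exists, and there is a matrix $a=Q+O(\varepsilon)$ such that
$$G_{ij}(x)=\Gamma^a_{ij}(x)+\sum_{n=2}^mh_n(x)+h_*(x)\log|x|+O(|x|^{-d-m-1/5}).\tag{1.3}$$
Here $h_n$ is homogeneous of degree $-d-n$, and $h_*$ is homogeneous of degree $-d-m$. Both depend on $i,j$. If $m$ is odd, then $h_*=0$. In particular,
$$G_{ij}(x)-\Gamma^a_{ij}(x)=\begin{cases}O(|x|^{-d-2})&\text{if }d\ge3\text{ or }f\text{ is even},\\ O(|x|^{-4}\log|x|)&\text{if }d=2.\end{cases}\tag{1.4}$$

After rescaling $\varphi$ by $\sqrt\beta$, Hilger's models satisfy (1.2) with $Q=I$ and $\varepsilon=O(|u|+\beta^{-1/2})$; see [Hi, Lemma 2.4]. So Theorem 1 applies under her hypotheses. Much less is needed.

**Corollary 2.** Let $\mathcal W:\mathbb R^d\to(-\infty,\infty]$ be Borel, with $\mathcal W(u)<\infty$. Suppose there are $l\in\mathbb R^d$, $Q>0$ and $\omega>0$ such that $\overline{\mathcal W}(z)=\mathcal W(u+z)-\mathcal W(u)-l\cdot z$ satisfies
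$$\overline{\mathcal W}(z)=\tfrac12z\cdot Qz+o(|z|^2)\ \ (z\to0),\qquad\overline{\mathcal W}(z)\ge\omega|z|^2\ \ (z\in\mathbb R^d).\tag{1.5}$$
Then for large odd $L$ and $\beta\ge\beta_0(L)$, the left side of (1.1) exists and satisfies (1.3) and (1.4). Here $m=2d$ if $\overline{\mathcal W}$ is even, and $m=d$ otherwise.

*Proof.* The field $\sqrt\beta\varphi$ corresponds to $f(z)=\exp(\frac12z\cdot Qz-\beta\overline{\mathcal W}(z/\sqrt\beta))$. Choose $\zeta$ with $\zeta Q\le\omega I$. Then $f(z)e^{-\frac12(1-\zeta)z\cdot Qz}\le e^{-\omega|z|^2/2}$, and $f\to1$ locally uniformly as $\beta\to\infty$. Hence (1.2) holds with $\varepsilon\to0$. ∎

**Theorem 3 (optimality).** Let $W\in C^4(\mathbb R)$ be even, with bounded third and fourth derivatives, and let $\mathcal W(z)=\sum W(z_i)$. Suppose that $u=u_1e_1$ satisfies (1.5) and that $W'''(u_1)\ne0$. Then for all large $\beta$ and all $i,j$, we have $h_2\not\equiv0$ if $d\ge3$, and $h_*\not\equiv0$ if $d=2$. Thus both orders in (1.4) are attained, and no other choice of $a$ improves them.

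A non-convex example in Hilger's class is $W(t)=\frac18t^2+\frac34(1-\cos t)$, with any small $u_1\neq0$.

Like (1.1), these results are perturbative and concern tori of side $L^N$. They do not cover the all-temperature regime of [BCS].

### Method

We construct a finite-difference operator $\mathcal D\approx\mathcal A_a$ such that the covariance of $\mathcal D\varphi$ decays like $|x|^{-d-m-2}$, and then invert $\mathcal D$.

The construction uses a renormalisation group, which we develop in full. The polymer method comes from [BY, Br]. The Gaussian weights and the reblocking follow ideas of [AKM, ABKM], and the polynomial covariance decomposition follows [Ba]. Flows of observables appear in [BBS, Hi]. Our placement of observables deep inside blocks is analogous to the good cubes of [NTV]. Beyond standard analysis, the only outside inputs are two facts on Fourier transforms, stated in Section 7.

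**Conventions.** Constants $c$ depend only on $d,Q,\zeta$. Constants $C$ may also depend on $L$. Neither depends on $N$, $\varepsilon$ or the scale. We take $L$ large and then $\varepsilon$ small. Distances between lattice sets are in the supremum norm. We allow $N=\infty$, meaning $\mathbb Z^d$ with all polymers finite.

Write $\mathcal A=\mathcal A_a$, where $a$ lies in a small fixed neighbourhood of $Q$ on which $(1-\zeta/2)Q\le(1-\zeta/3)a$. For multi-indices $\alpha$, set
$$[\alpha]=\tfrac d2-1+|\alpha|,\qquad s=d+3,\qquad\bar\Delta=\tfrac{3d}2+1,\qquad\kappa=\tfrac15 .$$

## 2. Gaussian decomposition and weights

Choose a constant $\Lambda$ with $\mathcal A\le\Lambda$ for all admissible $a$. The formula
$$\phi_n(\Lambda\sin^2\vartheta)=\Big(\frac{\sin n\vartheta}{n\sin\vartheta}\Big)^{6d+8}$$
defines a polynomial of degree $(3d+4)(n-1)$ with $\phi_n(0)=1$. On $[0,\Lambda]$ we have
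$$0\le\phi_{nn'}(\lambda)\le\phi_n(\lambda)\le\min\{1,\Lambda/(n^2\lambda)\}^{3d+4},\qquad\phi_2(\lambda)\le1-\lambda/\Lambda .$$
Put $n_0=1$ and $n_k=2\lfloor L/(60d+80)\rfloor L^{k-1}$, and define
$$\mathcal C_{>k}=\phi_{n_k}(\mathcal A)/\mathcal A,\qquad\mathcal C_k=\mathcal C_{>k-1}-\mathcal C_{>k}.$$
Then $\mathcal C_k$ is a non-negative polynomial in $\mathcal A$ with range at most $L^k/10$, and $\mathcal C_1\ge1/\Lambda$.

On $\mathbb T_N$ we use these operators for $k\le N$. We let $\mathcal C_{N+1}$ equal $\mathcal C_{>N}$ on mean-zero fields and $0$ on constants. Let $\xi_k$ be independent centred Gaussian fields with covariances $\mathcal C_k$. Modulo constants, their sum has covariance $\mathcal A^{-1}$. Gaussian expectations are written $\mathbb E$.

The multipliers of $\mathcal C\in\{\mathcal C_{k+1},\mathcal C_{>k}\}$ are at most $c|p|^{-2}(1+L^k|p|)^{-6d-8}$. Hence, for $1\le|\alpha|\le s+d$ and $0\le k\le N$,
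$$\|\nabla^\alpha\mathcal C^{1/2}\|_{\ell^2\to\ell^2}\le cL^{-k(|\alpha|-1)},\qquad\big(\nabla^\alpha\mathcal C\nabla^{\alpha*}\big)(0,0)\le cL^{-2k[\alpha]}.\tag{2.1}$$

A *$k$-block* is a cube of side $L^k$ centred in $L^k\mathbb Z^d$. A *$k$-polymer* $X$ is a union of $k$-blocks, and $|X|$ is their number. Blocks at distance $1$ are adjacent; this defines connected components. Let $X^*$ be the set of sites within distance $L^k/4$ of $X$, and put
$$|\varphi|_{k,X}=\max_{x\in X^*}\max_{1\le|\alpha|\le s}L^{k[\alpha]}|\nabla^\alpha\varphi(x)|.$$

For a set $Y$ of sites, define
$$E^Y(\varphi)=\sum_{x\in Y}\nabla\varphi(x)\cdot Q\nabla\varphi(x),\qquad H_j^Y(\varphi)=\sum_{x\in Y}\sum_{2\le|\alpha|\le s+d}L^{2j(|\alpha|-1)}|\nabla^\alpha\varphi(x)|^2.$$
With a small $\delta>0$, set $q_0^Y=(1-\zeta/2)E^Y+\delta H_0^Y$ and
$$\tilde q_k^Y(\varphi)=\sup_{y\in\ell^2}\big\{q_k^Y(\varphi+\mathcal C_{k+1}^{1/2}y)-\|y\|^2\big\},\qquad q_{k+1}^Y=\tilde q_k^Y+\delta H_{k+1}^Y .$$
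These quantities increase with $Y$, and $q_k^Y\le\tilde q_k^Y\le q_{k+1}^Y$.

**Lemma 4.** For a suitable $\delta$ independent of $L$, they are finite quadratic forms with the following properties.

(a) $q_k^Y\le c(E^Y+H_k^Y)$, and $q_k^Y(\mathcal C_{k+1}^{1/2}y)\le(1-\zeta/4)\|y\|^2$.

(b) $\mathbb E\,e^{q_k^Y(\varphi+\xi_{k+1})/2}\le e^{cL^{-kd}\#Y}e^{\tilde q_k^Y(\varphi)/2}$.

(c) If $k<N$ and $\operatorname{dist}(Y,Y')>L^{k+1}/5$, then $\tilde q_k^Y+\tilde q_k^{Y'}\le\tilde q_k^{Y\cup Y'}$. The same holds for $q_{k+1}$.

(d) If the $k$-block $B$ lies in the $(k+1)$-block $B'$, then $\tilde q_k^{B^*}(\varphi)+c^{-1}|\varphi|_{k+1,B'}^2\le q_{k+1}^{B'^*}(\varphi)$.

*Proof.* Write $\psi_j=\sum_{i>j}\mathcal C_i^{1/2}y_i$. Unrolling the recursion gives
$$q_k^Y(\varphi)=\sup_{y_1,\dots,y_k}\Big\{(1-\tfrac\zeta2)E^Y(\varphi+\psi_0)+\delta\sum_{j=0}^kH_j^Y(\varphi+\psi_j)-\sum_i\|y_i\|^2\Big\}.\tag{2.2}$$
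Since $\sum_i\mathcal A\mathcal C_i\le1$, we have $(\psi_0,\mathcal A\psi_0)\le\sum\|y_i\|^2$. By (2.1), $H_j^Y(\psi_j)^{1/2}\le c\sum_{i>j}L^{-(i-1-j)}\|y_i\|$. Young's convolution inequality lets us fix $\delta$ so that, for any number of fields $y_i$,
$$(1-\tfrac\zeta2)E^Y(\psi_0)+\delta\sum_jH_j^Y(\psi_j)\le(1-\tfrac\zeta4)\sum_i\|y_i\|^2.\tag{2.3}$$
So the suprema are over strictly concave quadratic functions, and they define quadratic forms.

(a) Every non-negative form satisfies $q(\varphi+\psi)\le(1+\zeta/4)q(\psi)+cq(\varphi)$. Inserting this in (2.2) and using (2.3) gives the first bound. The second follows from (2.3) with $y_{k+1}=y$.

(b) Let $\Theta$ be the operator of the form $y\mapsto q_k^Y(\mathcal C_{k+1}^{1/2}y)$. The integral equals $\det(1-\Theta)^{-1/2}e^{\tilde q_k^Y(\varphi)/2}$. By (a) and (2.1), $\Theta\le1-\zeta/4$ and $\operatorname{tr}\Theta=\mathbb Eq_k^Y(\xi_{k+1})\le cL^{-kd}\#Y$.

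(c) In the unrolled supremum for $Y$, project $y_i$ orthogonally onto the span of the vectors $\mathcal C_i^{1/2}\mathbf 1_z$ with $\operatorname{dist}(z,Y)\le s+d$. This changes none of the relevant field values and does not increase $\|y_i\|$. By finite range, the spans for $Y$ and $Y'$ are orthogonal. The sum of the two maximisers therefore gives the inequality.

(d) Choose a cube $Y\subset B'$ of side $\lfloor L^{k+1}/10\rfloor$ at distance more than $L^{k+1}/5$ from $B^*$. By (c),
$$q_{k+1}^{B'^*}\ge\tilde q_k^{B^*}+\tfrac12E^Y+\delta H_{k+1}^{B'^*}.$$
On a cube of side $n$, iterating the one-dimensional Sobolev inequality gives $\max|\psi|^2\le c\sum_{\alpha\in\{0,1\}^d}n^{2|\alpha|-d}\|\nabla^\alpha\psi\|^2$. So $H_{k+1}^{B'^*}$ controls the terms of $|\varphi|^2_{k+1,B'}$ with $|\alpha|\ge2$. Finally, $|\nabla\varphi|$ is at most its minimum on $Y$ plus its oscillation on $B'^*$, and both are now controlled. ∎

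By (a), the variable $e^{q_k^Y(\varphi+\xi_{k+1})/2}$ has a moment of order $1+\zeta/8$, bounded uniformly in $a$ and locally uniformly in $\varphi$. This justifies the differentiations and limits under expectations below.

## 3. The renormalisation map

### 3.1 Norms and reblocking

Let $k\ge1$. For a complex $C^5$ function $F$ of finitely many field values, put
$$\|F\|_{k,X}=\sup_\varphi e^{-q_k^{X^*}(\varphi)/2}\sum_{n=0}^5\frac1{n!}\sup_{|\psi_i|_{k,X}\le1}\big|D^nF(\varphi)[\psi_1,\dots,\psi_n]\big|.$$
If this is finite, then $F$ is invariant under adding constants, and it depends only on the field within distance $s$ of $X^*$.

Let $X_i$ be the components of $X$, and let $U$ be a $(k+1)$-polymer with $X^*\subset U^*$. Then $|\psi|_{k,X}\le L^{-d/2}|\psi|_{k+1,U}$. The Leibniz rule and Lemma 4 give
$$\Big\|\prod F_i\Big\|_{k,X}\le\prod\|F_i\|_{k,X_i},\qquad\|\mathbb EF(\cdot+\xi_{k+1})\|_{k+1,U}\le c_0^{|X|}\|F\|_{k,X},\tag{3.1}$$
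with $c_0$ independent of $L$.

An *activity* $K$ assigns a function $K(X)$ to each non-empty connected $k$-polymer. We extend it multiplicatively over components, with $K(\emptyset)=1$. For a large $A=A(L)$, set
$$\|K\|_k=\sup_{X\text{ connected}}A^{|X|}\|K(X)\|_{k,X}.$$
Define $\|K\|_k^+$ in the same way, with $2A$ in place of $A$.

Call a connected $X$ *small* if $|X|<2^{d+2}$. For small $X$, let $\mathsf r(X)$ be the $(k+1)$-block containing its lexicographically first site, after lifting $X$ to $\mathbb Z^d$. For other connected $X$, let $\mathsf r(X)$ be the union of the $(k+1)$-blocks meeting $X$. For general $X$, take the union over components. For large $L$ we have $X^*\subset\mathsf r(X)^*$, and
$$|\mathsf r(X)|\le|X|/2\qquad\text{if }X\text{ is connected and }|X|\ge2.\tag{3.2}$$
This is clear for small $X$. Otherwise, traverse $X$ by a walk through at most $2|X|$ blocks. Any $L$ consecutive blocks meet at most $2^d$ larger blocks, so $|\mathsf r(X)|\le2^d(1+2|X|/L)\le|X|/2$.

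For $1\le k<N$ define
$$\mathcal R_kK(U,\varphi)=\sum_{X:\ \mathsf r(X)=U}\mathbb EK(X,\varphi+\xi_{k+1}).$$
If $U$ has components $U_i$, then the polymers $X$ in this sum are exactly the unions of polymers $X_i$ with $\mathsf r(X_i)=U_i$. The factors $K(X_i,\varphi+\xi_{k+1})$ are independent by finite range. So the formula is multiplicative over components, and on the torus
$$\mathbb E\sum_XK(X,\varphi+\xi_{k+1})=\sum_U\mathcal R_kK(U,\varphi).\tag{3.3}$$
Let $\mathcal L_k=D\mathcal R_k(0)$. It is the same sum restricted to connected $X$.

**Lemma 5.** For $A$ large, $\|K\|_k\le A^{-1/2}$ implies $\|\mathcal R_kK\|_{k+1}^+\le1$. The part of $\mathcal L_k$ coming from $|X|\ge2$ has norm at most $L^{-\bar\Delta-1}$.

*Proof.* If $X$ has $n$ components and $U=\mathsf r(X)$, then (3.2) gives $|U|\le(|X|+n)/2\le|X|$. At most $2^{(3L)^d|U|}$ polymers $X$ give the same $U$. By (3.1),
$$(2A)^{|U|}\|\mathcal R_kK(U)\|_{k+1,U}\le\sum_{\mathsf r(X)=U}(2c_0A^{-1/2})^{|X|}\le\big(2^{(3L)^d+1}c_0A^{-1/2}\big)^{|U|}.$$
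Choose $A$ so that the last bracket is at most $L^{-\bar\Delta-1}$. The same computation with $|U|\le|X|/2$ proves the second claim. ∎

Each $\mathcal R_kK(U)$ is a polynomial in $K$. By Cauchy's estimates, the first three derivatives of $\mathcal R_k$ are bounded by $C$ on the ball $\|K\|_k\le A^{-1/2}/2$, as maps into $\|\cdot\|^+_{k+1}$.

### 3.2 The first step

Put $\sigma^2=1/(2\Lambda)$. Since $\mathcal C_1\ge2\sigma^2$, we can write
$$\xi_1=\sigma g+\sigma g'+\xi',$$
where the three fields are independent and $g,g'$ are i.i.d. standard Gaussian fields.

At scale $0$ we use Borel functions $v_z$ of $g(z)$ and $(\nabla^\alpha\varphi(z))_{1\le|\alpha|\le s}$, with norm
$$\|v_z\|_0=\sup|v_z|\exp\big(-|g(z)|-\tfrac12(1-\tfrac\zeta4)q_0^{\{z\}}(\varphi)\big).$$
Define $\mathcal R_0v(U,\varphi)=\sum_{\mathsf r(X)=U}\mathbb E\prod_{z\in X}v_z(\varphi+\xi_1,g)$. Then (3.3) holds for $k=0$, with $\prod_z(1+v_z)$ as the integrand on the left.

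**Lemma 6.** We have $\|\mathcal R_0v\|_1^+\le\sup_X\prod_{z\in X}(C\|v_z\|_0)$, where $X$ runs over the non-empty sets with $\mathsf r(X)$ connected. The same bound holds if both the sum and the supremum are restricted to a subfamily of these sets.

*Proof.* Let $U=\mathsf r(X)$ and $|\psi_i|_{1,U}\le1$. The product depends only on the field in the connected set $U^*$. After subtracting constants and restricting to $U^*$, we may assume $\|\psi_i\|_{\ell^2}\le C|X|^{3/2}$.

Move the derivatives in the directions $\psi_i$ onto the density of $g'$. This inserts a Hermite polynomial in the variables $(\psi_i,g')/\sigma$, whose $L^{8/\zeta}$ norm is at most $C^{|X|}$. The factor $e^{\sum_{z\in X}|g(z)|}$ obeys the same bound. Hölder's inequality and Lemma 4(b) give
$$\Big\|\mathbb E\prod_{z\in X}v_z\Big\|_{1,U}\le\prod_{z\in X}(C\|v_z\|_0).$$
Both $(2A)^{|U|}$ and the number of terms are at most $C^{|U|}\le C^{|X|}$. ∎

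Thus Cauchy's estimates also apply to $\mathcal R_0$ near $0$.

### 3.3 Extraction of local polynomials

The monomial $M=\prod_l\nabla^{\alpha_l}\varphi$, with all $|\alpha_l|\ge1$, has *dimension* $[M]=\sum_l[\alpha_l]$. The constant $1$ has dimension $0$. Let $\mathcal V_\Delta$ be the span of the monomials of dimension at most $\Delta$. Those in $\mathcal V_{\bar\Delta}$ have degree at most $4$ and involve only $|\alpha|<s$. For $P=\sum P_MM$, put
$$|P|_k=\sum_ML^{-k[M]}|P_M|.$$

Let ${:}P{:}_k$ denote Wick ordering with respect to $\mathcal C_{>k}$ on $\mathbb Z^d$. For $k<N$, integration over $\xi_{k+1}$ maps ${:}P{:}_k$ to ${:}P{:}_{k+1}$. By (2.1), these two Wick orderings and their inverses are bounded by $c$ in the norm $|\cdot|_k$.

**Lemma 7.** Let $1\le k<N$, and let $B\subset B'$ be blocks at scales $k$ and $k+1$. Let $\mu$ be either the uniform probability measure on $B$, with $\Delta=d$, or a point mass in $B$, with $\Delta=\bar\Delta$. There is a linear map $F\mapsto\ell F\in\mathcal V_\Delta$ such that $|\ell F|_k\le c\|F\|_{k,B}$ and
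$$\big\|\mathbb EF(\cdot+\xi_{k+1})-\mu({:}\ell F{:}_{k+1})\big\|_{k+1,B'}\le cL^{-\Delta-1/2}\|F\|_{k,B}.$$

*Proof.* Take $\|F\|_{k,B}=1$ and put $\tilde F=\mathbb EF(\cdot+\xi_{k+1})$. With respect to $|\cdot|_{k,B}$, the derivatives of $\tilde F$ up to order five are at most $ce^{\tilde q_k^{B^*}/2}$. Lemma 4(d) gives
$$(1+|\varphi|_{k+1,B'})^5e^{\tilde q_k^{B^*}(\varphi)/2}\le ce^{q_{k+1}^{B'^*}(\varphi)/2}.$$
This absorbs the polynomial factors in the following four replacements, whose errors we measure in $\|\cdot\|_{k+1,B'}$.

First, replace $\tilde F$ by its Taylor polynomial of order $4$ at $0$. Each of the five arguments in the remainder gains $L^{-d/2}$. The error is at most $cL^{-5d/2}\le cL^{-\bar\Delta-1}$.

Second, downward induction on $|\alpha|$ gives
$$|\psi|_{k,B}\le c\max_{1\le|\alpha|<s}L^{k[\alpha]}|\mu(\nabla^\alpha\psi)|+c\max_{|\alpha|=s}\max_{B^*}L^{k[\alpha]}|\nabla^\alpha\psi|.\tag{3.4}$$
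Hence there is a polynomial $\varphi^\sharp$ of degree less than $s$, unique modulo constants, with $\mu(\nabla^\alpha\varphi^\sharp)=\mu(\nabla^\alpha\varphi)$ for $1\le|\alpha|<s$. By (3.4),
$$|\varphi-\varphi^\sharp|_{k,B}\le cL^{-\bar\Delta-1}|\varphi|_{k+1,B'}.$$
Replace $\varphi$ by $\varphi^\sharp$ in the Taylor polynomial, at cost $cL^{-\bar\Delta-1}$. By (3.4) again, the result is a polynomial in the variables $L^{k[\alpha]}\mu(\nabla^\alpha\varphi)$, with coefficients bounded by $c$.

Third, a monomial of dimension $\Delta'$ in these variables has norm at most $cL^{-\Delta'}$. Discard those with $\Delta'>\Delta$. All of them have $\Delta'\ge\Delta+\frac12$.

Fourth, in the uniform case the only non-linear terms left are $L^{kd}\mu(\nabla_i\varphi)\mu(\nabla_j\varphi)$. Replace them by $L^{kd}\mu(\nabla_i\varphi\nabla_j\varphi)$. The difference is quadratic in the oscillation of $\nabla\varphi$ on $B$, so it has norm at most $cL^{-d-2}$.

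What remains is $\mu(P)$ for some $P\in\mathcal V_\Delta$ with $|P|_k\le c$. Define $\ell F$ by ${:}\ell F{:}_{k+1}=P$. ∎

We use two kinds of activity supported on single blocks:
$$V_k[P](B)=\sum_{z\in B}{:}P(z){:}_k\quad(P\in\mathcal V_d),\qquad V_k^x[P](B)=\mathbf 1_{x\in B}\,{:}P(x){:}_k\quad(P\in\mathcal V_{\bar\Delta}).$$
Their norms are at most $CL^{kd}|P|_k$ and $C|P|_k$. The map $\mathcal L_k$ sends them to $V_{k+1}[P]$ and $V^x_{k+1}[P]$.

Lemmas 5 and 7 give two decompositions for large $L$. If $R$ is covariant under translations by $L^k\mathbb Z^d$, then summing over the $L^d$ sub-blocks gives
$$\mathcal L_kR=V_{k+1}[\ell_kR]+\mathcal S_kR,\qquad L^{kd}|\ell_kR|_k\le c\|R\|_k,\qquad\|\mathcal S_k\|\le L^{-1/4}.\tag{3.5}$$
If $R$ is *marked at $x$*, meaning that $R(X)=0$ unless $x\in X$, then only one block contributes. In that case
$$\mathcal L_kR=V^x_{k+1}[\ell^x_kR]+\mathcal S^x_kR,\qquad|\ell_k^xR|_k\le c\|R\|_k,\qquad\|\mathcal S^x_k\|\le L^{-\bar\Delta-1/4}.\tag{3.6}$$

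Call an activity, given for all $N$, *volume independent* if its value at $X$ is the same on $\mathbb T_N$ and $\mathbb Z^d$ whenever $X^*$ lies in a cube of side $L^N/2$. All the maps above preserve this property, by finite range and the inclusion $X^*\subset\mathsf r(X)^*$. For such activities, $\ell_kR$ and $\ell_k^xR$ do not depend on $N>k$.

## 4. Choice of the Gaussian measure

Given a real $P\in\mathcal V_d$, define $a$ by requiring the quadratic part of $P$ to be $\frac12\nabla\varphi\cdot(a-Q)\nabla\varphi$. Put
$$v_z=f(\nabla\varphi(z))\,e^{{:}P(z){:}_0}-1,\qquad Z_0=\prod_z(1+v_z).$$
The linear terms of $P$ sum to zero on the torus. Hence
$$\langle F\rangle_N=\mathbb E[FZ_0]/\mathbb EZ_0,\qquad\varphi=\xi_1+\dots+\xi_{N+1}.\tag{4.1}$$
We also use (4.1) to define $\langle F\rangle_N$ when $F$ depends on $g$. Let $K_1=\mathcal R_0v$ and $K_{k+1}=\mathcal R_kK_k$.

**Proposition 8.** There is $P=O(\varepsilon)$, independent of $N$, such that $\|v_z\|_0\le C\varepsilon$ and $\|K_k\|_k\le C\varepsilon L^{-\kappa k}$ for $1\le k\le N$.

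*Proof.* Take first $N=\infty$. Let $\mathcal X$ be the set of real sequences $(P_k)_{k\ge1}$ in $\mathcal V_d$ with $L^{kd}|P_k|_k\le\rho L^{-\kappa k}$. It is convex, and compact in the product topology.

Given such a sequence, use $P=P_1$ to define $a$ and $v$. By (1.2), $\|v_z-{:}P(z){:}_0\|_0\le C(\varepsilon+\rho^2)$. So $R_1=\mathcal R_0v-V_1[P_1]$ has norm at most $C(\varepsilon+\rho^2)$. Define
$$R_{k+1}=\mathcal S_kR_k+(\mathcal R_k-\mathcal L_k)(V_k[P_k]+R_k),\qquad P_k'=-\sum_{j\ge k}\ell_jR_j .$$
As long as $\|R_k\|_k\le\rho L^{-\kappa k}$, we have
$$\|R_{k+1}\|_{k+1}\le L^{-1/4}\|R_k\|_k+C\rho^2L^{-2\kappa k}.$$
On $\mathcal V_d$, the norm $L^{kd}|\cdot|_k$ increases with $k$. Take $\rho=C_1\varepsilon$ with $C_1$ large and then $\varepsilon$ small. Since $\kappa<1/4$, induction and summation give
$$\|R_k\|_k+L^{kd}|P'_k|_k\le C(\varepsilon+\rho^2)L^{-\kappa k}\le\rho L^{-\kappa k}.$$
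Thus $(P_k)\mapsto(P'_k)$ maps $\mathcal X$ to itself.

Each $R_k(X,\varphi)$, together with its five derivatives, is jointly continuous in $\varphi$ and $P_1,\dots,P_k$. For $k=1$ this holds because $\xi_1$ has non-degenerate finite-dimensional densities that depend continuously on $a$. It passes to later scales because finite-dimensional covariances are continuous in $a$. In both cases we use the uniform integrability noted after Lemma 4. So each $\ell_jR_j$ is continuous, and by uniform convergence so is $P_k'$.

The Schauder–Tychonoff theorem gives a fixed point. There $P_{k+1}=P_k+\ell_kR_k$, so (3.5) yields $K_k=V_k[P_k]+R_k$.

On $\mathbb T_N$, use the same $P_k$ and the same recursion for $R_k$. The bounds are unchanged. By volume independence so is $\ell_kR_k$, and again $K_k=V_k[P_k]+R_k$. ∎

Fix this $P$ and the corresponding $a$. At scale $N$ the only non-empty polymer is $\mathbb T_N$, which we omit from the notation. By (3.3),
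$$1+K_N(\varphi)=\mathbb EZ_0(\varphi+\xi_1+\dots+\xi_N),\qquad\mathbb EZ_0=1+O(\varepsilon L^{-\kappa N}).\tag{4.2}$$
Here and below, the last integration, over $\xi_{N+1}$, is bounded by Lemma 4(b).

## 5. Observables

### 5.1 Marked activities

Write $x=\sum_jx_jL^j$ with digits $x_j\in\mathbb Z^d$ satisfying $|x_j|_\infty\le(L-1)/2$. Call $x$ *good* if $|x_j|_\infty\le(L+1)/4$ for all $j$.

A small $k$-polymer containing a good point lies inside one $(k+1)$-block. Thus, for good $x$, the relation $x\in X$ implies $x\in\mathsf r(X)$. So the operator
$$\mathcal T_k=D\mathcal R_k(K_k)=\mathcal L_k+\mathcal E_k$$
preserves activities marked at $x$. By Proposition 8, $\|\mathcal E_kI\|_{k+1}^+\le C\varepsilon L^{-\kappa k}\|I\|_k$.

**Lemma 9.** Let $x$ be good.

(a) On activities marked at $x$, $\|\mathcal T_{k-1}\cdots\mathcal T_j\|\le C$.

(b) Let $I_k$, $k\ge k_0$, be volume independent and marked at $x$, with $I_{k+1}=\mathcal T_kI_k$. Suppose that $\|I_k\|_k\le bL^{-k\gamma}$ for all $k\le N\le\infty$, where $0\le\gamma\le\bar\Delta$ and $\gamma+\kappa\notin\frac12\mathbb Z$. Then there is a polynomial $P$, independent of $N$ and containing only dimensions below $\gamma+\kappa$, such that
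$$|P|_0\le C_{k_0,\gamma}b,\qquad\|I_k-V_k^x[P]\|_k\le C_{k_0,\gamma}\,bL^{-k(\gamma+\kappa)}.$$

*Proof.* (a) By (3.6),
$$\mathcal L_{k-1}\cdots\mathcal L_jI=\mathcal S^x_{k-1}\cdots\mathcal S^x_jI+V_k^x\Big[\sum_{j\le i<k}\ell_i^x\mathcal S^x_{i-1}\cdots\mathcal S^x_jI\Big].$$
This has norm at most $C\|I\|_j$, because $|\cdot|_k$ decreases with $k$. Since $\sum\|\mathcal E_k\|\le C$, Duhamel's formula and Gronwall's inequality give (a).

(b) Write $I_k=V_k^x[P_k]+R_k$, where $P_{k_0}=0$ and
$$P_{k+1}=P_k+\ell_k^xR_k,\qquad R_{k+1}=\mathcal S_k^xR_k+\mathcal E_kI_k.$$
Since $\gamma+\kappa<\bar\Delta+\frac14$, we get $\|R_k\|_k=O(bL^{-k(\gamma+\kappa)})$. The coefficient of $M$ in $P_k$ is independent of $N$, and its increments are $O(bL^{k([M]-\gamma-\kappa)})$. Let $P_M$ be its limit if $[M]<\gamma+\kappa$, and $0$ otherwise. Summing geometric series gives $|P_k-P|_k=O(bL^{-k(\gamma+\kappa)})$. ∎

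### 5.2 The order of an observable

An *observable* $F$ is a Borel function, of polynomial growth, of $g(0)$ and $(\nabla^\alpha\varphi(0))_{1\le|\alpha|\le s}$. Let $F_x$ be its translate to $x$.

Multiply $1+v_x$ by $1+tF_x$, and let $\dot K_k^x$ be the derivative of the resulting flow at $t=0$. For good $x$, it is marked at $x$ and satisfies $\dot K_{k+1}^x=\mathcal T_k\dot K_k^x$. Put $\|F\|_*=\sup_{x,N}\|\dot K_1^x\|_1$, which is finite by Lemma 6.

At the last scale, for every $x$,
$$\dot K_N^x(\varphi)=\Phi_x^F(\varphi):=\mathbb E\big[(F_xZ_0)(\varphi+\xi_1+\dots+\xi_N,g)\big].\tag{5.1}$$
This function is covariant under *all* lattice translations, and the norm at scale $N$ is invariant under them. We also have
$$|P|_N\le C\|V_N^x[P]\|_N\qquad(P\in\mathcal V_{\bar\Delta}).\tag{5.2}$$
Indeed, any values $L^{N[\alpha]}\nabla^\alpha\psi(x)\in[-1,1]$, $1\le|\alpha|<s$, are attained by a polynomial times a smooth cutoff at scale $L^N$, with $|\psi|_N\le C$. So the derivatives at $\varphi=0$ control every coefficient of ${:}P{:}_N$.

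Let $\Delta\in\frac12\mathbb Z\cap[0,\bar\Delta]$. Say that $F$ has *order $\Delta$ with leading part $P$* if all monomials of $P$ have dimension $\Delta$ and
$$\|\dot K_k^x-V_k^x[P]\|_k=O(L^{-k(\Delta+\kappa)})\tag{5.3}$$
uniformly in good $x$ and $1\le k\le N\le\infty$. We allow $P=0$. By (5.2), $P$ is unique, and it is linear in $F$.

**Lemma 10.** Every observable has order $0$. If $F$ has order $\Delta<\bar\Delta$ with leading part $0$, then it has order $\Delta+\frac12$. At every order that $F$ has, both $|P|_0$ and the constant in (5.3) are at most $C\|F\|_*$.

*Proof.* Suppose that $\|\dot K_k^x\|_k\le C\|F\|_*L^{-k\gamma}$, with $\gamma$ as in Lemma 9(b). That lemma gives a polynomial $P^x$ for each good $x$. By translation covariance and (5.2),
$$|P^x-P^0|_N=O(L^{-N(\gamma+\kappa)}),\qquad|P^0|_N=O(L^{-N\gamma}).$$
Letting $N\to\infty$ shows that $P^x=P^0$, and that all its dimensions lie in $[\gamma,\gamma+\kappa)$.

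By Lemma 9(a) we may take $\gamma=0$, which gives order $0$. If the leading part at order $\Delta$ vanishes, apply the argument successively with $\gamma=\Delta+\frac15$, $\Delta+\frac25$ and $\Delta+\frac12$. Each application gives the hypothesis of the next, and the last gives order $\Delta+\frac12$. ∎

### 5.3 Two-point functions

**Proposition 11.** Let $F,F'$ have orders $\Delta,\Delta'$ with leading parts $P,P'$. Then $\langle F_wF'_0\rangle=\lim_N\langle F_wF_0'\rangle_N$ exists. Moreover, with $|w|_\infty<L^N/2$ in the finite-volume statements,
$$|\langle F_wF_0'\rangle_N|\le Cb(1+|w|)^{-\Delta-\Delta'},\tag{5.4}$$
$$\big|\langle F_wF_0'\rangle-\mathbb E[{:}P(w){:}_0\,{:}P'(0){:}_0]\big|\le Cb(1+|w|)^{-\Delta-\Delta'-\kappa},\tag{5.5}$$
$$\big|\langle F_wF_0'\rangle_N-\mathbb E[F_wF_0']\big|\le C_{F,F'}\,\varepsilon.\tag{5.6}$$
The Gaussian expectation is on $\mathbb Z^d$ in (5.5) and on $\mathbb T_N$ in (5.6). One can always take $b=C_{F,F'}$. If $|w|_\infty\ge4L$, one can take $b=\|F\|_*\|F'\|_*+C_{F,F'}\varepsilon^2$.

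*Proof.* Split each digit of $w$ as $w_j=x_j-y_j$, with $x_j=\lceil w_j/2\rceil$ coordinatewise. This gives good points $x,y$ with $x-y=w$. They lie in the same $k$-block when $L^k>2|w|_\infty$.

Insert both $1+tF_x$ and $1+t'F'_y$, and let $\ddot K_k$ be the mixed derivative of the flow at $0$. Then $\langle F_wF_0'\rangle_N=\mathbb E\ddot K_N(\xi_{N+1})/\mathbb EZ_0$, and
$$\ddot K_{k+1}=\mathcal T_k\ddot K_k+\Sigma_k,\qquad\Sigma_k=D^2\mathcal R_k(K_k)[\dot K_k^x,\dot K_k^y].$$
The two marks in $\Sigma_k$ must lie in different components, so $\Sigma_k=0$ when $L^k>2|w|_\infty$.

The activities $\ddot K_k$ and $\Sigma_k$ are marked at both points. Any activity $I$ marked at both satisfies $\|I\|_k\le\omega_k\|I\|_k^+$, where $\omega_k=2^{-|w|_\infty/L^k}$. By Lemma 6, $\|\ddot K_1\|_1^+\le Cb$. For the second choice of $b$, note that if $|w|_\infty\ge4L$, every contributing set has at least four sites, and so contains at least two factors $v_z$. Hence
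$$\|\ddot K_1\|_1\le Cb\,\omega_1,\qquad\|\Sigma_k\|_{k+1}\le Cb\,\omega_{k+1}L^{-k(\Delta+\Delta')}.$$
For $\gamma>0$ we have
$$\sum_{k\ge0}\omega_{k+1}L^{-k\gamma}\le C_\gamma(1+|w|)^{-\gamma}.\tag{5.7}$$
This also holds for $\gamma=0$ if the sum is restricted to $L^k\le2|w|_\infty$. Lemma 9(a) now gives $\|\ddot K_k\|_k\le Cb(1+|w|)^{-\Delta-\Delta'}$ for all $k$, which proves (5.4).

Apply Lemma 9(b) with $\gamma=0$, starting from a scale beyond which $\Sigma_k=0$. It shows that $\ddot K_N$ equals a constant independent of $N$, up to an error $O_w(L^{-\kappa N})$. So the limit exists.

For (5.5), compare with the flow, denoted by a superscript $\circ$, that has $v=0$ and observables ${:}P{:}_0$ and ${:}P'{:}_0$. Its first derivatives are exactly $V_k^x[P]$ and $V_k^y[P']$. The difference $I_k=\ddot K_k-\ddot K_k^\circ$ satisfies
$$I_{k+1}=\mathcal T_kI_k+\mathcal E_k\ddot K_k^\circ+(\Sigma_k-\Sigma_k^\circ).$$
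By (5.3) and Proposition 8, the source terms have norm at most
$$Cb\,\omega_{k+1}L^{-\kappa k}\big((1+|w|)^{-\Delta-\Delta'}+L^{-k(\Delta+\Delta')}\big).$$
Also $\|I_1\|_1\le Cb\,\omega_1$. Lemma 9(a) and (5.7) give (5.5), since Gaussian gradient covariances converge as $N\to\infty$.

For (5.6), compare instead with $v=0$ and the same observables $F,F'$. By Lemmas 6 and 9(a), the first derivatives differ by $O(\varepsilon)$ at every scale. Also $I_1=O(\varepsilon)$, and the sources are $O(\varepsilon)(L^{-\kappa k}+\omega_{k+1}\mathbf 1_{L^k\le2|w|_\infty})$. These sum to $O(\varepsilon)$. ∎

## 6. An observable with fast decay

Put $\Delta_*=(d+m)/2+1\le\bar\Delta$ and $\Delta_1=\min\{d/2+3,\Delta_*\}$.

**Proposition 12.** The observable $g(0)$ has order $\Delta_1$, and $\|g\|_*\le C\varepsilon$. There is an operator
$$\mathcal B=\sum_{|\alpha|\ge4,\ [\alpha]<\Delta_*}b_\alpha\nabla^\alpha,\qquad b_\alpha=O(\varepsilon),$$
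such that $\mathcal O=g(0)/\sigma+\mathcal B\varphi(0)$ has order $\Delta_*$.

*Proof.* For $F=g$, the only term of $\dot K_1^x$ without a factor $v_z$ is $\mathbb Eg(x)=0$. So $\|g\|_*\le C\varepsilon$.

Let $\mathcal F$ be the span of $g(0)$ and the $\nabla^\alpha\varphi(0)$ with $1\le|\alpha|<s$. Write $\partial_x=\partial/\partial\varphi(x)$ and $\mathcal C_{\le N}=\sum_{k\le N}\mathcal C_k$. Gaussian integration by parts in (5.1) gives
$$\Phi_x^{g/\sigma}=\partial_xK_N,\qquad\Phi_x^{\nabla^\alpha\varphi}=\nabla^\alpha\varphi(x)(1+K_N)+(\nabla^\alpha\mathcal C_{\le N}\,\partial K_N)(x).\tag{6.1}$$
Since $K_N$ is invariant under adding constants, $\sum_x\Phi_x^F=0$ for every $F\in\mathcal F$.

*Step 1: if $F\in\mathcal F$ has order $\Delta<\Delta_*$, its leading part $P$ is linear in $\varphi$.* Translate (5.3) at scale $N$ to all sites and average. This gives
$$\Big\|L^{-Nd}\sum_x{:}P(x){:}_N\Big\|_N=O(L^{-N(\Delta+\kappa)}).\tag{6.2}$$
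In particular, $P$ is not a non-zero constant.

If $m=d$, the only monomials of degree at least $2$ and dimension below $\Delta_*$ are $\nabla_i\varphi\nabla_j\varphi$. If $m=2d$, then $Z_0$ is even and $\Phi_x^F$ is odd, so $P$ is odd by (5.2). The only such odd monomials are $\nabla_i\varphi\nabla_j\varphi\nabla_l\varphi$.

So a non-linear part of $P$ must be a form $P_r(\nabla\varphi)$ of degree $r\in\{2,3\}$, with $\Delta=rd/2$. Choose $n\in\mathbb Z^d$ and a smooth $1$-periodic function $h$ with $\int_0^1(h')^r\ne0$. Differentiate the function in (6.2) $r$ times at $0$, in the direction $L^{-N(d/2-1)}h(n\cdot x/L^N)$. Multiplying by $L^{N\Delta}$ and letting $N\to\infty$ gives $P_r(n)=0$. Since $n$ is arbitrary, $P_r=0$.

*Step 2: identification of the linear parts.* Put $l=\Delta+1-d/2$. By Step 1, $P=\sum_{|\alpha|=l}c_\alpha\nabla^\alpha\varphi$, and $P=0$ unless $l$ is a positive integer. Fix $n\in\mathbb Z^d\setminus\{0\}$, and put $p=2\pi n/L^N$ and $e_p(x)=e^{\mathrm ip\cdot x}$. Since $|e_p|_N\le C_nL^{N(d/2-1)}$, (5.3) gives
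$$\sum_{|\alpha|=l}c_\alpha(2\pi\mathrm in)^\alpha=\lim_{N\to\infty}L^{Nl}\,D\Phi_0^F(0)[e_p].\tag{6.3}$$

The matrix $\partial_x\partial_yK_N(0)$ is symmetric and translation invariant. Its multiplier $\lambda_N(p)$ is therefore even in $p$, and
$$|\lambda_N(p)|=L^{-Nd}|D^2K_N(0)[e_p,e_{-p}]|\le C_nL^{-N(2+\kappa)}.\tag{6.4}$$
By (6.1) and the bound $\hat{\mathcal C}_{\le N}(p)\le CL^{2N}$,
$$D\Phi_0^{g/\sigma}(0)[e_p]=\lambda_N(p),\qquad D\Phi_0^{\nabla^\alpha\varphi}(0)[e_p]=\chi(p)^\alpha(1+o(1)).$$

Now apply Lemma 10 and (6.3) at successive orders. If $[\alpha]<\Delta_*$, then $\nabla^\alpha\varphi$ has order $[\alpha]$ with leading part $\nabla^\alpha\varphi$. For $g$, the leading parts with $l=1,2$ vanish by (6.4). The one with $l=3$ vanishes because the left side of (6.3) is odd in $n$ and the right side is even. So $g$ has order $\Delta_1$.

*Step 3: subtraction.* Start with $g/\sigma$. At each order in $[\Delta_1,\Delta_*)$, the leading part is a combination of the $\nabla^\alpha\varphi$ with $|\alpha|\ge4$, with coefficients $O(\varepsilon)$. Subtract that combination from the observable. By Step 2 the new leading part is zero, so the order rises by $\frac12$. After finitely many steps we reach $\Delta_*$. ∎

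Put $\mathcal D=\mathcal A+\mathcal B$. Its multiplier is $\hat{\mathcal A}(p)+O(\varepsilon|p|^4)$, so it vanishes only at $p=0$. Define
$$T_N(x)=\langle\mathcal D\varphi(x)\,\mathcal D\varphi(0)\rangle_N,\qquad S_N(x)=\langle\mathcal A\varphi(x)\,\mathcal A\varphi(0)\rangle_N-\mathcal A(x,0).$$
Both kernels are even and have sum zero. At $p\ne0$, the Fourier transform of the covariance of $\varphi$ equals
$$\hat T_N/|\hat{\mathcal D}|^2=1/\hat{\mathcal A}+\hat S_N/\hat{\mathcal A}^2.\tag{6.5}$$

Under the Gaussian measure, $g/\sigma-\mathcal A\varphi$ is uncorrelated with $\nabla\varphi$, and hence independent of it. Its covariance is $\sigma^{-2}-\mathcal A$. Since $Z_0$ depends only on $\nabla\varphi$, these facts persist under (4.1). Thus
$$T_N(x)=\langle\mathcal O_x\mathcal O_0\rangle_N-(\sigma^{-2}-\mathcal A)(x,0),\qquad S_N(x)=\sigma^{-2}\big(\langle g(x)g(0)\rangle_N-\mathbf 1_{x=0}\big).$$
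By Propositions 11 and 12, these kernels have limits $T$ and $S$, and uniformly in $N$,
$$|T_N(x)|\le C(1+|x|)^{-d-m-2},\qquad|S_N(x)|\le C\varepsilon^2|x|^{-2\Delta_1}\ \ (|x|_\infty\ge4L).\tag{6.6}$$
In particular, (6.5) passes to the limit.

It remains to identify the second moments. The Cameron–Martin formula states that
$$\mathbb EZ_0(\varphi+\psi)=\mathbb E\big[Z_0(\varphi)e^{(\psi,\mathcal A\varphi)-\frac12(\psi,\mathcal A\psi)}\big].$$
Differentiating twice at $\psi=0$ gives
$$S_N(x)=\mathbb E\,\partial_x\partial_0K_N(\xi_{N+1})/\mathbb EZ_0.\tag{6.7}$$
As in (6.4), it follows that $\hat S_N(p)=o(|p|^2)$ along $p=2\pi n/L^N$ with $n$ fixed. By (6.5), $\hat T_N(p)=p\cdot ap+o(|p|^2)$ along the same sequence.

By (6.6), the third absolute moments of $S_N$ and $T_N$ are uniformly bounded. Taylor's formula therefore gives
$$\sum_xS(x)(n\cdot x)^2=0,\qquad-\tfrac12\sum_xT(x)(n\cdot x)^2=n\cdot an\qquad(n\in\mathbb Z^d).$$
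Together with evenness, this yields
$$\hat T(p)=p\cdot ap+o(|p|^3),\qquad\hat S(p)=o(|p|^3).\tag{6.8}$$

## 7. Proof of Theorem 1

We use two standard consequences of the theory of homogeneous distributions [Hö, §§3.2, 7.1].

**(F1)** Let $b$ be smooth on the Fourier torus away from $0$. Suppose that at $0$ it has a termwise differentiable asymptotic expansion $\sum_{n\ge n_0}(b_n+b_n'\log|p|)$, where $n_0>-d$ and $b_n,b_n'$ are homogeneous of integer degree $n$. Then
$$\check b(x)\sim\sum_n\big(h_n(x)-\check b_n'(x)\log|x|\big)\qquad(|x|\to\infty).$$
Here $h_n$ and the Euclidean inverse transform $\check b_n'$ are homogeneous of degree $-d-n$, and $h_n=\check b_n$ if $b'_n=0$. The function $\check b_n$ vanishes off the origin only if $b_n$ is a polynomial. (The lattice statement follows from the Euclidean one by cutting off each term and integrating by parts in the remainder.)

**(F2)** Let $t$ be homogeneous of degree $-d-n$, where $n\ge0$ is an integer. Away from $0$, it is the inverse transform of $\psi(p)-\Pi(p)\log|p|$, where $\psi$ is homogeneous of degree $n$ and
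$$\Pi(p)=\frac1{n!}\int_{|y|=1}t(y)(-\mathrm ip\cdot y)^n\,dy.$$

Put $b=\chi_i\overline{\chi_j}/|\hat{\mathcal D}|^2$. The finite-volume gradient covariance is a Riemann sum of $b\hat T_Ne^{\mathrm ip\cdot x}$ over $p\ne0$. By (6.6), $|\hat T_N(p)|\le C|p|^2$ and $\hat T_N\to\hat T$ uniformly. So the limit $G_{ij}$ exists, and $\hat G_{ij}=b\hat T$.

By (5.5), Wick's theorem, and (F1) applied to the Gaussian covariances,
$$T(x)=t(x)+O(|x|^{-d-m-2-\kappa}),\tag{7.1}$$
where $t$ is homogeneous of degree $-d-m-2$. It is even because $T$ is.

Apply (F2) with $n=m+2$. Let $\hat T_0$ be $\psi-\Pi\log|p|$ times a smooth cutoff equal to $1$ near $0$. Then $T_0-t$ decays faster than any power. Choose a finitely supported $T_1$ with the same moments as $T-T_0$ up to order $m+2$. The remainder $T_2=T-T_0-T_1$ is $O(|x|^{-d-m-2-\kappa})$, and its moments vanish up to order $m+2$.

**The contribution of $T_2$.** Fix $x$, put $r=|x|$, and let
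$$H(z)=\int b(p)\big(e^{\mathrm ip\cdot z}-e^{\mathrm ip\cdot x}\big)\frac{dp}{(2\pi)^d}.$$
This integral converges for all $d\ge2$, and $H(x)=0$. By (F1), $|\nabla^\alpha H(z)|\le C(1+|z|)^{2-d-|\alpha|}$ for $1\le|\alpha|\le m+3$. Summing the gradient bound along paths gives
$$\sum_{|z|\le R}|H(z)|\le CR^dr^{2-d}\big(1+\log(R/r)\big)\qquad(R\ge r).\tag{7.2}$$

Let $\mathcal P(y)$ be the discrete Taylor polynomial of $y\mapsto H(x-y)$ at $0$, of degree $m+2$. Its coefficients of degree $n$ are $O(r^{2-d-n})$. By the vanishing moments,
$$(b\hat T_2)^\vee(x)=\sum_yT_2(y)\big(H(x-y)-\mathcal P(y)\big).$$
For $|y|\le r/4$, the bracket is $O(r^{-d-m-1}(1+|y|)^{m+3})$. This region contributes $O(r^{-d-m-\kappa})$. For $|y|>r/4$, bound $\mathcal P$ by its coefficients, and bound $H$ by (7.2) on dyadic shells. Each contributes $O(r^{-d-m-\kappa})$.

**The main term.** By (6.8), the trigonometric polynomial $\hat T_1$ equals $p\cdot ap+O(|p|^4)$. The same is true of $\hat{\mathcal A}$, which is even, and of $\hat{\mathcal D}$. Therefore
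$$b(\hat T_0+\hat T_1)-\hat\Gamma^a_{ij}=b\hat T_0+\chi_i\overline{\chi_j}\;\frac{\hat{\mathcal A}\hat T_1-|\hat{\mathcal D}|^2}{\hat{\mathcal A}|\hat{\mathcal D}|^2}$$
has an expansion as in (F1) that starts at degree $2$. Its first logarithmic term has degree $m$ and equals $-p_ip_j\Pi(p)(p\cdot ap)^{-2}\log|p|$. Now (F1) gives (1.3), with
$$h_*=\big(p_ip_j\Pi(p)/(p\cdot ap)^2\big)^\vee.\tag{7.3}$$
If $m$ is odd, then $\Pi=0$ because $t$ is even. ∎

For $d\ge3$ we can also identify $h_2$. In this case $2\Delta_1\ge d+5$, so $S$ has finite fourth moments. Also $\hat T-\hat T_1=o(|p|^4)$. Hence (6.5) gives
$$h_2=\big(p_ip_j\Pi_S(p)/(p\cdot ap)^2\big)^\vee,\qquad\Pi_S(p)=\frac1{24}\sum_yS(y)(p\cdot y)^4.\tag{7.4}$$

## 8. Proof of Theorem 3

Constants may now depend on $W$ and $u$. Put $\theta=\beta^{-1/2}$, $\tau=W'''(u_1)$ and $U(z)=\theta^{-2}\overline{\mathcal W}(\theta z)$. We have $|f-1|\le C\theta|z|^3\max\{1,f\}$, so (1.2) holds with $\varepsilon=O(\theta)$. In particular $a-Q=O(\theta)$. By (5.6), each moment of $\nabla\varphi(0)$ is bounded uniformly in $N$ and small $\theta$.

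Let $J(z)=\nabla U(z)-az$. Since $W'''(0)=0$,
$$J(z)=(Q-a)z+\tfrac12\theta\tau z_1^2e_1+O(\theta^2|z|^3),$$
$$DJ(z)=Q-a+\theta\tau z_1\,e_1\otimes e_1+O(\theta^2|z|^2).$$

The function $Z_0$ is a constant times $\exp\big(-\sum_x[U(\nabla\varphi)-\frac12\nabla\varphi\cdot a\nabla\varphi]\big)$. So the derivatives in (6.7) can be applied directly to $Z_0$. Write $\nabla^*J=\sum_i\nabla_i^*J_i(\nabla\varphi)$. Letting $N\to\infty$ gives
$$S(x)=S^\circ(x)-\mathcal A_{a'}(x,0),\qquad S^\circ(x)=\langle\nabla^*J(x)\,\nabla^*J(0)\rangle,\qquad a'=\langle DJ\rangle .$$
Since $\langle\nabla\varphi\rangle=0$, we have $a'=Q-a+O(\theta^2)$.

The kernel $S^\circ$ is $O(\theta^2)$, and it equals $S$ for $|x|_\infty\ge2$. By (6.6), its second moments are $O(\theta^2)$. The second moments of $S$ vanish by (6.8), so
$$p\cdot a'p=-\tfrac12\sum_yS^\circ(y)(p\cdot y)^2.\tag{8.1}$$
Hence $a'=O(\theta^2)$, and so $a-Q=O(\theta^2)$. It follows that $J(z)/\theta=\frac\tau2z_1^2e_1+O(\theta(1+|z|^3))$.

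By (5.6) and Wick's theorem, as $\theta\to0$,
$$\theta^{-2}S^\circ\to\nabla_1^*\nabla_1\Upsilon\quad\text{pointwise},\qquad\text{where }\Upsilon=\tfrac12\tau^2(\Gamma^Q_{11})^2\ge0 .$$
Dominated convergence in (8.1), using (6.6), gives $\theta^{-2}a'\to(\sum_y\Upsilon(y))\,e_1\otimes e_1$. Therefore
$$\theta^{-2}S\to S_*:=\nabla_1^*\nabla_1\Big(\Upsilon-\mathbf 1_0\sum_y\Upsilon(y)\Big)\quad\text{pointwise}.$$

By (F1), $\Gamma_{11}^Q$ has a non-zero leading term of degree $-d$, because $p_1^2/(p\cdot Qp)$ is not a polynomial. We will also use the identity
$$\nabla_1^*\nabla_1(p\cdot y)^4=-12p_1^2(p\cdot y)^2-2p_1^4 .$$

*Case $d\ge3$.* Dominated convergence and summation by parts give
$$\theta^{-2}\Pi_S(p)\to-\tfrac12p_1^2\sum_y\Upsilon(y)(p\cdot y)^2.$$

*Case $d=2$.* Here $m=2$ and $\mathcal B=0$, so $S=T$ outside a finite set. The leading part of $g$ has coefficients $O(\theta)$. Hence $t$ and its gradient are $O(\theta^2)$ on the unit circle. By (5.5), the error in (7.1) is $O(\theta^2|x|^{-6-\kappa})$ for $|x|_\infty\ge4L$. Thus, for fixed $p$ and uniformly in $R\ge2$,
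$$\frac1{24}\sum_{|y|\le R}S(y)(p\cdot y)^4=\Pi(p)\log R+O(\theta^2).$$
By summation by parts, the same sum for $S_*$ equals $-\frac12p_1^2\sum_{|y|\le R}\Upsilon(y)(p\cdot y)^2+O(1)$. Divide by $\theta^2\log R$, let $\theta\to0$, and then let $R\to\infty$. We obtain
$$\theta^{-2}\Pi(p)\to-\tfrac12p_1^2\lim_{R\to\infty}\frac1{\log R}\sum_{|y|\le R}\Upsilon(y)(p\cdot y)^2 .$$

In both cases the limit is $p_1^2$ times a non-zero quadratic form.

Suppose that $h_2$ (for $d\ge3$) or $h_*$ (for $d=2$) vanished along a sequence $\theta\to0$. By (7.3), (7.4) and (F1), the polynomial $(p\cdot ap)^2$ would divide $p_ip_j\Pi_S$ or $p_ip_j\Pi$, respectively. Since $p\cdot ap$ is irreducible over $\mathbb R$, the quartic $\Pi_S$ or $\Pi$ would be a multiple of $(p\cdot ap)^2$. Its rescaled limit would then be a multiple of $(p\cdot Qp)^2$. This is impossible, because the limit is non-zero and vanishes on $\{p_1=0\}$.

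Lattice directions are dense, so the orders in (1.4) are attained.

Finally, let $\tilde a\ne a$ be positive definite. The function $p_ip_j\big((p\cdot ap)^{-1}-(p\cdot\tilde ap)^{-1}\big)$ is homogeneous of degree $0$, is non-zero, and vanishes on $\{p_i=0\}$. So it is not a polynomial. By (F1), replacing $a$ by $\tilde a$ produces an error of order $|x|^{-d}$. ∎
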